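\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\tp}{top}

\title{One Coupling, One Inequality:\\ Approximating Nash Welfare under Lexicographic Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive valuation is \emph{lexicographic} if each good outweighs all the goods ranked below it. Aggarwal, Vaish, and Yadav (2026) showed that weighted Nash welfare admits a $(1/\sqrt2-\eps)$-approximation for such valuations. They analyze a rounding of the configuration LP by cloning an agent, transforming the resulting instance in several stages, and partitioning the clones into singletons, pairs, and triples.

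We give a short, self-contained proof of their theorem. We couple an agent's LP bundle with its rounded bundle so that the latter always has at least as good a top good. We then price each good at its value, capped at a threshold, and bound the loss in each outcome by a constant plus the difference in price. The prices cancel in expectation, and the constant gives the factor $\sqrt2$. The proof uses only that the rounding preserves marginals and is envy-free up to one good.
\end{abstract}

\section{Introduction}

The Nash welfare of an allocation is the geometric mean of the agents' utilities, and it is a standard way of trading off efficiency against fairness \citep{N50,KN79}. With indivisible goods and additive valuations, its maximization is APX-hard \citep{L17}. An $(e^{-1/e}-\eps)\approx 0.692$ fraction of the optimum can be achieved in polynomial time, even if the agents have different weights \citep{BKV18,FL25}.

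\citet*{AVY26} raised this factor to $1/\sqrt2-\eps\approx0.707$ for \emph{lexicographic} valuations. They use the algorithm of \citet{FL25}, so the difficulty lies in the analysis, which must compare the bundle that an agent receives from a linear program with the bundle it receives after rounding. Their comparison, the only one known to us, goes through an auxiliary instance with many clones of the agent. It aligns two allocations of this instance, raises some values, merges others, and re-sorts the remaining goods. An induction over the good types then sorts the clones into groups of at most three, with a separate estimate for each kind of group. The answer, $\sqrt2$, is much simpler than this argument, which leads us to ask:

\begin{quote}
\emph{Can the two bundles be compared directly, without modifying the instance or grouping the agents?}
\end{quote}

We show that they can, by a single inequality whose proof has two cases.

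\subsection{Our results}

\paragraph{A short proof of the $(1/\sqrt2-\eps)$-approximation (Section~\ref{sec:main}).}
We reprove the main theorem of \citet[Theorem~1]{AVY26} for arbitrary weights and arbitrary lexicographic valuations (Theorem~\ref{thm:main}). The algorithm is deterministic and runs in time polynomial in the input size and $1/\eps$. Our contribution is the proof, as the factor is unchanged. We rely on two textbook facts only: linear programs can be solved in polynomial time, and fractional bipartite matchings can be decomposed into integral ones in polynomial time.

\paragraph{Envy-freeness up to one good suffices (Section~\ref{sec:compare}).}
The earlier analysis needs the rounded allocation to be \emph{block-balanced}, a condition stronger than envy-freeness up to one good (EF1). We show that every EF1 distribution over bundles is within a factor of $\sqrt2$, in geometric mean, of every distribution with the same marginals (Theorem~\ref{thm:compare}). The structural theorem of \citet[Theorem~2]{AVY26} follows as a corollary (Appendix~\ref{app:block}).

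\subsection{Overview of Our Techniques}

Fix an agent, and let $S$ and $R$ be its random bundles before and after rounding. Each good is as likely to be in $S$ as in $R$.

\paragraph{Comparing top goods.}
Since $R$ is EF1, it spreads the best goods over as many outcomes as possible. A union bound then lets us sample $S$ and $R$ together so that the top good of $R$ is never worse than that of $S$. If $S$ is nevertheless the more valuable bundle, the two must share their top good, and so their values differ by a factor of at most $2$.

\paragraph{Paying for the loss with prices.}
This already gives a $1/2$-approximation. To do better, we use the fact that the goods which $S$ gains in one outcome are goods which it lacks in another. Scale the values so that the worst outcome of $R$ is worth $1$, and give each good $g$ the price $p(g)=\min\{v(g),2\}$. We prove that in every outcome
\[
2\log_2\frac{v(S)}{v(R)}\;\le\;1+p(S)-p(R).
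\]
The two bundles have the same expected price, so the expected logarithmic loss is at most $1/2$. The constant comes from the inequality $2\log_2 t\le t$ for $t\le2$, that is, from $t^{1/t}\le\sqrt2$. Without the restriction $t\le 2$, the maximum of $t^{1/t}$ is $e^{1/e}$, the constant known for general additive valuations.

\subsection{Related Work}

\paragraph{Algorithms for Nash welfare.}
\citet{CG18} gave the first constant-factor approximation for additive valuations. \citet{BKV18} obtained $e^{-1/e}-\eps$, using the fact that EF1 allocations among identical agents lose at most a factor of $e^{1/e}$. \citet{V26} has since improved the unweighted guarantee by a very small constant.

\paragraph{Lexicographic valuations.}
Besides the theorem reproved here, \citet{AVY26} give a matching integrality gap, hardness results, and algorithms for two subclasses. Our coupling plays the role of their first step, which aligns the top goods of two allocations by exchanges. Our way of shortening bundles in Section~\ref{sec:lp} is the bounded lookahead of their approximation scheme for ordered instances.

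\paragraph{Configuration LP rounding.}
The relaxation, the rounding, and the reduction to a single agent are due to \citet{FL25}, who build on \citet{ST93}. A closely related decomposition appears in \citet{BCKM13}. \citet{FHL26} give a compact relaxation for additive valuations and a short proof of the $e^{1/e}$ bound for EF1 allocations. They bound the expected logarithm of the value by a linear function of the marginals that involves capped values, and such caps also occur in the spending-restricted markets of \citet{CG18}. Measuring all goods but the top one against the worst bundle is likewise familiar from \citet{BKV18} and \citet{FHL26}. What is new here is the price inequality above and its combination with the coupling.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} contains the entire proof. The appendices are not needed for it. Appendix~\ref{app:block} recovers the theorem on block-balanced allocations, and Appendix~\ref{app:leaves} shortens a counting step in the exact algorithms of \citet{AVY26}.

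\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$, and $\log$ denotes the logarithm to base $2$.

\paragraph{Problem instance.}
There is a set $N=[n]$ of agents and a set $M$ of $m$ goods. Agent $i$ has an additive valuation $v_i:2^M\to\mathbb{Q}_{\ge0}$ and a rational weight $w_i>0$, where $\sum_i w_i=1$. Let $M_i=\{g\in M:v_i(g)>0\}$. A \emph{partial allocation} is a tuple $A=(A_1,\dots,A_n)$ of disjoint subsets of $M$, called \emph{bundles}. It is an \emph{allocation} if the bundles cover $M$.

\paragraph{Nash welfare.}
The \emph{weighted Nash welfare} of $A$ is $\W(A)=\prod_{i\in N}v_i(A_i)^{w_i}$, and $\OPT$ is its maximum. Completing a partial allocation cannot decrease $\W$, so it is enough to find a good partial allocation.

\paragraph{Lexicographic valuations.}
An additive valuation $v$ is \emph{lexicographic} if the goods can be ranked as $g_1\succ\dots\succ g_m$ so that $v(g_j)>\sum_{k>j}v(g_k)$ for all $j<m$. A \emph{prefix} is a set $\{g_1,\dots,g_j\}$. For a nonempty bundle $B$, let $\tp(B)$ be its highest-ranked good. The definition gives
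\begin{align}
g\succ\tp(B)&\;\Longrightarrow\; v(g)>v(B),\label{eq:L1}\\
v(B)&\;\le\;2\,v(\tp(B)).\label{eq:L2}
\end{align}

\paragraph{Random bundles.}
Two random bundles $S$ and $R$ have the \emph{same marginals} if $\Pr[g\in S]=\Pr[g\in R]$ for every good $g$. In that case, $\E[p(S)]=\E[p(R)]$ for every additive function $p$. We say that $R$ is \emph{EF1} for $v$ if
\[
v(B\setminus\{\tp(B)\})\le v(B')\qquad\text{for all $B,B'$ in the support of $R$ with $B\ne\emptyset$.}
\]

\section{A \texorpdfstring{$(1/\sqrt2-\eps)$}{(1/sqrt2 - eps)}-Approximation Algorithm}\label{sec:main}

Our goal is the following theorem of \citet{AVY26}.

\begin{theorem}[Approximation algorithm]\label{thm:main}
There is a deterministic algorithm that, given $\eps\in(0,1)$ and a weighted instance with lexicographic valuations, returns an allocation $A$ with $\W(A)\ge(1/\sqrt2-\eps)\,\OPT$. Its running time is polynomial in the input size and $1/\eps$.
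\end{theorem}

It rests on a statement about a single agent.

\begin{theorem}[Comparison theorem]\label{thm:compare}
Let $v$ be a lexicographic valuation under which all goods have positive value. Let $S$ and $R$ be random bundles with the same marginals, such that $S$ is never empty and $R$ is EF1 for $v$. Then $R$ is never empty, and
\[
\E[\log v(R)]\;\ge\;\E[\log v(S)]-\tfrac12 .
\]
\end{theorem}

Section~\ref{sec:lp} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:compare} along the lines of \citet{FL25}. Section~\ref{sec:compare} proves Theorem~\ref{thm:compare} and can be read first.

\subsection{The Configuration LP and its Rounding}\label{sec:lp}

\paragraph{The relaxation.}
Lexicographic values decay so quickly that we can write the configuration LP down explicitly, with no need for a separation oracle. Let $\ell=\lceil\log(4/\eps)\rceil$. Let $\C_i$ be the family of nonempty subsets of $M_i$ that lie within $\ell$ consecutive positions of agent $i$'s ranking. Then $|\C_i|\le m\,2^{\ell-1}\le 4m/\eps$.

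Every nonempty $B\subseteq M_i$ contains a member of $\C_i$ worth at least $(1-\eps/2)\,v_i(B)$. Indeed, index the goods by $i$'s ranking and put $t_j=\sum_{k\ge j}v_i(g_k)$. Then $t_{j+1}\le v_i(g_j)$, and hence $t_{j+1}\le t_j/2$. If $\tp(B)=g_j$, then discarding all goods after $g_{j+\ell-1}$ loses at most $t_{j+\ell}\le2^{1-\ell}v_i(g_j)\le(\eps/2)\,v_i(B)$.

Consider the following program, with a variable $y_{i,B}\ge0$ for each $i\in N$ and $B\in\C_i$:
\begin{equation}\tag{LP}\label{eq:LP}
\begin{aligned}
\max\quad&\sum_{i\in N}\sum_{B\in\C_i}w_i\,y_{i,B}\log v_i(B)\\
\text{s.t.}\quad&\sum_{B\in\C_i}y_{i,B}=1\quad\forall i\in N,
\qquad\sum_{i\in N}\;\sum_{B\in\C_i:\,g\in B}y_{i,B}\le1\quad\forall g\in M.
\end{aligned}
\end{equation}
If $\OPT>0$, then shortening the bundles of an optimal allocation shows that \eqref{eq:LP} is feasible and has value at least $\log\big((1-\eps/2)\,\OPT\big)$. A feasible $y$ defines random bundles $S_i\subseteq M_i$ by $\Pr[S_i=B]=y_{i,B}$, and its value is $\sum_i w_i\,\E[\log v_i(S_i)]$.

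\paragraph{The rounding.}
The next lemma is the Shmoys--Tardos rounding as used by \citet{FL25}. We include its proof.

\begin{lemma}[Rounding]\label{lem:round}
Given a feasible rational $y$, one can compute in polynomial time a distribution over polynomially many partial allocations $(R_1,\dots,R_n)$ such that each $R_i$ has the same marginals as $S_i$ and is EF1 for $v_i$.
\end{lemma}

\begin{proof}
For each agent $i$, lay out the goods from best to worst as consecutive intervals starting at $0$, where good $g$ has length $\Pr[g\in S_i]$. For each $q\in[m]$, create a \emph{group} $(i,q)$, and join it to each good $g$ with weight equal to the length of the overlap of $g$'s interval with $[q-1,q]$. Every good and every group has total weight at most $1$. These weights form a fractional bipartite matching, so they can be written in polynomial time as a convex combination of polynomially many matchings \citep[see][]{S03}. Draw one of these matchings, and let $R_i$ consist of the goods matched to groups of $i$. The marginals are preserved.

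Suppose that some outcome matches a good $g$ to a group $(i,q)$ with $q\ge2$. Then $(i,q-1)$ has total weight $1$, so it is matched in \emph{every} outcome, always to a good worth at least $v_i(g)$. Thus, for any two outcomes $B$ and $B'$ of $R_i$, the goods of $B$ from groups $2,3,\dots$ are together worth at most $v_i(B')$. At most one good of $B$ comes from the first group, so $R_i$ is EF1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm solves \eqref{eq:LP}, applies Lemma~\ref{lem:round}, and completes the best partial allocation in the support. If \eqref{eq:LP} is infeasible, it returns any allocation. We may assume that $\OPT>0$. Theorem~\ref{thm:compare}, applied to each $v_i$ on the goods $M_i$, gives
\[
\E[\log\W(R_1,\dots,R_n)]=\sum_{i}w_i\,\E[\log v_i(R_i)]\;\ge\;\sum_i w_i\,\E[\log v_i(S_i)]-\tfrac12 .
\]
So the best outcome has welfare at least $2^{-1/2}(1-\eps/2)\,\OPT$.

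To work with rational numbers, compute every logarithm to within $\eps/8$. Since the weights sum to $1$, this costs at most $\eps/4$ in $\log\W$ when solving \eqref{eq:LP}, and at most $\eps/4$ when selecting the best outcome. The resulting factor is at least $2^{-1/2}\,2^{-\eps/2}(1-\eps/2)\ge(1-\eps)/\sqrt2\ge1/\sqrt2-\eps$.
\end{proof}

\subsection{Nash welfare ratio for a single agent}\label{sec:compare}

We now prove Theorem~\ref{thm:compare}. Throughout, $v$ is lexicographic and positive on every good.

\begin{lemma}[Coupling]\label{lem:couple}
Under the hypotheses of Theorem~\ref{thm:compare}, $S$ and $R$ can be sampled jointly so that, in every outcome, $R\neq\emptyset$ and $\tp(R)\succeq\tp(S)$.
\end{lemma}

\begin{proof}
We claim that $\Pr[R\cap P\ne\emptyset]\ge\Pr[S\cap P\ne\emptyset]$ for every prefix $P$. This is trivial unless some outcome $B'$ of $R$ misses $P$. In that case, every good of $P$ is worth more than $B'$ by \eqref{eq:L1}. By EF1, no outcome of $R$ then contains two goods of $P$, and therefore
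\[
\Pr[R\cap P\ne\emptyset]=\E|R\cap P|=\E|S\cap P|\ge\Pr[S\cap P\ne\emptyset].
\]
Now list the outcomes of $S$, and separately those of $R$, in decreasing order of value. Sample from both lists using the same uniform number in $[0,1)$. By \eqref{eq:L1}, the bundles meeting a prefix $P$ come first in each list. By the claim, $R$ thus meets $P$ whenever $S$ does. Take $P$ to be the prefix ending at $\tp(S)$.
\end{proof}

Define additive prices by $p(g)=\min\{v(g),2\}$. For every bundle $B$,
\begin{equation}\label{eq:price}
\min\{v(B),2\}\le p(B)\le v(B).
\end{equation}

\begin{lemma}[Price inequality]\label{lem:price}
Let $S$ and $R$ be fixed nonempty bundles, and let $g=\tp(R)$. If $g\succeq\tp(S)$ and $v(R\setminus\{g\})\le1\le v(R)$, then
\[
1+p(S)-p(R)\;\ge\;2\log\frac{v(S)}{v(R)} .
\]
\end{lemma}

\begin{proof}
Write $s=v(S)$ and $r=v(R)$. The function $\psi(t)=2\log t-\min\{t,2\}$ is increasing on $(0,\infty)$, because $2/(t\ln2)>1$ for $t\le2$. Also, $\psi(2)=0$.

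\smallskip\noindent\emph{Case 1: $s\le r$.}
We have $p(R)\le p(g)+1\le\min\{r,2\}+1$. Using \eqref{eq:price} and then $\psi(s)\le\psi(r)$,
\[
1+p(S)-p(R)\;\ge\;\min\{s,2\}-\min\{r,2\}\;\ge\;2\log(s/r).
\]

\noindent\emph{Case 2: $s>r$.}
By \eqref{eq:L1}, $g$ is also the top good of $S$. Hence $s/r\le2$ by \eqref{eq:L2}. Cancelling the price of $g$ and using \eqref{eq:price},
\begin{align*}
1+p(S)-p(R)&\;\ge\;1+\min\{v(S\setminus\{g\}),2\}-v(R\setminus\{g\})\\
&\;\ge\;\min\{1+s-r,\,2\}&&\text{since $v(R\setminus\{g\})\le1$}\\
&\;\ge\;s/r&&\text{since $r\ge1$ and $1<s/r\le2$}\\
&\;\ge\;2\log(s/r)&&\text{since $\psi(s/r)\le\psi(2)=0$.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Couple $S$ and $R$ as in Lemma~\ref{lem:couple}, which also shows that $R$ is never empty. The desired inequality is invariant under scaling $v$, so assume that the least valuable outcome of $R$ is worth $1$. By EF1, $v(R\setminus\{\tp(R)\})\le1\le v(R)$ always holds, so Lemma~\ref{lem:price} applies to every outcome. Since $S$ and $R$ have the same marginals,
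\[
2\,\E[\log v(S)-\log v(R)]\;\le\;1+\E[p(S)]-\E[p(R)]\;=\;1.\qedhere
\]
\end{proof}

\begin{remark}[Tightness]
The constant $1/2$ cannot be lowered, as an example based on the gap instance of \citet{AVY26} shows. Let three goods have values $L$, $1+\gamma$, and $1$, where $\gamma>0$ and $L>2+\gamma$. Let $S$ be $\{g_1\}$ or $\{g_2,g_3\}$, and let $R$ be $\{g_1,g_3\}$ or $\{g_2\}$, each with probability $1/2$. The loss is $\frac12\log\frac{L(2+\gamma)}{(L+1)(1+\gamma)}$, which tends to $1/2$ as $L\to\infty$ and $\gamma\to0$.
\end{remark}

\begin{remark}[Integrality gap]
Neither Lemma~\ref{lem:round} nor Theorem~\ref{thm:compare} uses the restriction to $\C_i$. They therefore also bound the integrality gap of the full configuration LP by $\sqrt2$ on lexicographic instances. The matching lower bound is due to \citet[Proposition~1]{AVY26}.
\end{remark}

\section{Conclusion and Future Directions}

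The $(1/\sqrt2-\eps)$ guarantee for lexicographic valuations follows from a union bound and one inequality between capped prices. The comparison uses the lexicographic condition only through \eqref{eq:L1} and \eqref{eq:L2}, so it is natural to ask which other classes of valuations admit a similar choice of prices. The question of \citet{AVY26} whether a stronger relaxation can beat $1/\sqrt2$ is not addressed by our argument.

\appendix

\section{Block-Balanced Allocations}\label{app:block}

The structural theorem of \citet[Theorem~2]{AVY26} concerns $n$ identical agents of equal weight and good types $g_1,\dots,g_m$. Type $g_j$ has $c_j\le n$ copies, each of value $v(g_j)\ge0$, and only the weak inequalities $v(g_j)\ge\sum_{k>j}v(g_k)$ are assumed. An allocation of all copies is \emph{valid} if no agent holds two copies of one type. List the copies in order of type and cut the list into blocks of $n$, the last possibly shorter. A valid allocation is \emph{block-balanced} if no agent holds two copies from one block.

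\begin{corollary}
If $A$ is valid and $A'$ is block-balanced, then $\W(A')\ge\W(A)/\sqrt2$.
\end{corollary}

\begin{proof}
By continuity, it suffices to prove this for the values $v(g_j)+\eta\,2^{-j}$ with $\eta>0$, which are positive and lexicographic. We may assume that no bundle of $A$ is empty. Let $S$ and $R$ be the sets of types that a uniformly random agent holds in $A$ and in $A'$, respectively. By validity, each contains $g_j$ with probability $c_j/n$. In $A'$, an agent's copy from block $q\ge2$ is worth at most any agent's copy from block $q-1$, and every agent has a copy from that block. So $R$ is EF1, and Theorem~\ref{thm:compare} gives $\log\W(A')\ge\log\W(A)-1/2$.
\end{proof}

\section{Counting the Leaves of a Pruned Recursion Tree}\label{app:leaves}

The exact algorithms of \citet{AVY26} explore a tree of partial allocations in which each internal node selects an unallocated good, and its children give that good to distinct agents. They prove that their trees satisfy \emph{mutual exclusion}: if siblings $C$ and $C'$ give the selected good to agents $i$ and $k$, then no other good unallocated at their parent goes both to $i$ somewhere below $C$ and to $k$ somewhere below $C'$. They then bound the number of leaves by an induction that involves a random orientation of a complete graph. The standard triangular criterion for linear independence \citep{BF92} gives the same bound directly. We replace only this counting step.

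\begin{proposition}
A tree as above that satisfies mutual exclusion has at most $(m+1)^{\binom n2}$ leaves.
\end{proposition}

\begin{proof}
Order the children of each node by the index of the receiving agent, and order the leaves from left to right. For leaves $A$ and $A'$, let
\[
Q(A,A')=\prod_{i<k}\big(1-|A_i\cap A'_k|\big).
\]
Clearly $Q(A,A)=1$. If $A$ precedes $A'$, then at their last common ancestor some good $g$ goes to an agent $i$ on the way to $A$, and to an agent $k>i$ on the way to $A'$. Goods allocated earlier have the same owner in both leaves. Mutual exclusion therefore gives $A_i\cap A'_k=\{g\}$, so $Q(A,A')=0$. Thus the matrix $Q$ is triangular with unit diagonal, and its rank is the number of leaves. On the other hand, $Q$ is the entrywise product of $\binom n2$ matrices of rank at most $m+1$, so its rank is at most $(m+1)^{\binom n2}$.
\end{proof}

\end{document}
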